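# Sharp eigenvalue asymptotics for the Robin Bilaplacian with large negative parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buoso and Kennedy found the order of divergence of the eigenvalues of the Robin Bilaplacian on $C^1$ domains when one parameter tends to $-\infty$. We determine the exact leading coefficients, also when several parameters diverge together, and we extend the orders to Lipschitz domains. On smooth domains we compute the second term for every Poisson ratio $\sigma$. For a range of $\sigma$ that includes all $\sigma<0.7$ we also find an effective operator on the boundary. The coefficient $1/4$ conjectured for large compression turns out to be wrong: the true coefficient is at least $1$.

## 1. Introduction and results

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded Lipschitz domain and fix $\sigma\in(-\frac1{d-1},1)$. The quadratic form $W(X)=(1-\sigma)|X|^2+\sigma|\operatorname{tr}X|^2$ on symmetric matrices is positive definite. Let $\lambda_k=\lambda_k(\Omega;\alpha,\beta,\gamma)$ be the $k$-th eigenvalue in $L^2(\Omega)$ of
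$$
Q[u]=\int_\Omega \big(W(D^2u)+\alpha|\nabla u|^2\big)+\int_{\partial\Omega}\big(\beta|\partial_\nu u|^2+\gamma|u|^2\big),\qquad u\in H^2(\Omega).
$$
The value $\beta=+\infty$ stands for the constraint $\partial_\nu u=0$, and $\gamma=+\infty$ for $u|_{\partial\Omega}=0$. The index $k$ is arbitrary but fixed. For smooth $\Omega$, $L$ is the shape operator of $\partial\Omega$, positive on balls, and $H=\operatorname{tr}L$.

### Known results

For $C^1$ domains, Buoso and Kennedy [BK, Theorems 5.2 and 5.11] proved
$$
\lambda_k\asymp-\alpha^2,\qquad \lambda_k\asymp-\beta^4,\qquad \lambda_k\asymp-|\gamma|^{4/3}
$$
when the indicated parameter tends to $-\infty$ and the other two stay bounded. They bounded the three coefficients from below by $1/4$, $27/16$ and $3\cdot2^{-4/3}$.

For the clamped plate ($\beta=\gamma=+\infty$) one has $\lambda_k\sim-\alpha^2/4$, by [KLV] for $k=1$ and [ABF] for all $k$. The same coefficient is conjectured for finite $\beta,\gamma$ in [BK, Remark 5.12].

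Section 5 of [BK] leaves open the exact coefficients, further terms, uniformity for $k>1$, Lipschitz domains, joint divergence, and the cases $\beta=+\infty$ or $\gamma=+\infty$. I know of no later progress on these questions. The papers [CL, Lo] on Robin plates concern isoperimetric inequalities. For the Robin *Laplacian*, the leading term is in [LZ, LP, DK] and an effective operator is in [PP].

### The one-parameter regimes

Put $n(x)=2(1+x)-(1+\sigma x)^2$, which is positive on $[0,1]$. With all maxima over $x\in[0,1]$, set
$$
C_\alpha=\max\frac{1-x^2+xn(x)}{n(x)^2},\quad
C_\beta=\max\frac{4(1+x)^3(1-x)}{n(x)^4},\quad
C_\gamma=\max\Big(\frac{4(1+x)^5(1-x)^3}{n(x)^4}\Big)^{1/3}.
$$

**Theorem A.** *Let one parameter tend to $-\infty$ while the other two stay bounded. The following statements hold uniformly in the bounded parameters.*

*(i) If $\Omega$ is $C^1$, then respectively*
$$
\lambda_k\sim-C_\alpha\,\alpha^2,\qquad \lambda_k\sim-C_\beta\,\beta^4,\qquad\lambda_k\sim-C_\gamma|\gamma|^{4/3}.
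$$
*If $\Omega$ is only Lipschitz, the quotients $-\lambda_k/\alpha^2$, $-\lambda_k/\beta^4$, $-\lambda_k/|\gamma|^{4/3}$ stay bounded, and their lower limits are at least $C_\alpha,C_\beta,C_\gamma$.*

*(ii) There are thresholds $0.7\le\sigma_\alpha\le\sigma_\beta<\sigma_\gamma=3/4$ such that*
$$
C_\alpha=1,\qquad C_\beta=4,\qquad C_\gamma=2^{2/3}
$$
*when $\sigma$ is at most the respective threshold. Above its threshold each constant is strictly larger.*

*(iii) If $\Omega$ is $C^\infty$, then*
$$
\lambda_k=-\Lambda\tau^4+\tau^2\lambda_k\big(-\rho\Delta_{\partial\Omega}+\tau V\big)+O(\tau^2)\tag{1}
$$
*in each of the following cases. The last two rows have one parameter equal to $+\infty$ and hold for every $\sigma$.*

| regime | $\tau$ | $\Lambda$ | $\rho$ | $V$ |
|---|---|---|---|---|
| $\alpha\to-\infty$, $\sigma<\sigma_\alpha$ | $(-\alpha)^{1/2}$ | $1$ | $3-4\sigma$ | $(2\sigma-1)H+2\beta$ |
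| $\beta\to-\infty$, $\sigma<\sigma_\beta$ | $-\beta$ | $4$ | $4(3-4\sigma)$ | $8(2\sigma-1)H$ |
| $\gamma\to-\infty$, $\sigma<3/4$ | $(-\gamma)^{1/3}$ | $2^{2/3}$ | $2^{4/3}(3-4\sigma)/3$ | $\frac43(\beta-(1-\sigma)H)$ |
| $\beta\to-\infty$, $\gamma=+\infty$ | $-\beta$ | $1/4$ | $1$ | $-(1-\sigma)H$ |
| $\gamma\to-\infty$, $\beta=+\infty$ | $(-\gamma)^{1/3}$ | $2^{-2/3}$ | $2^{2/3}/3$ | $-\frac23H$ |

Since $C_\alpha\ge1$, the conjectured coefficient $1/4$ fails on every Lipschitz domain.

Formula (1) also gives a third term. Suppose $V$ has a unique minimum point, with positive Hessian eigenvalues $\omega_1,\dots,\omega_{d-1}$. The standard harmonic approximation, as applied in [PP], turns (1) into
$$
\lambda_k=-\Lambda\tau^4+\tau^3\min V+e_k\tau^{5/2}+o(\tau^{5/2}),
$$
where $e_k$ is the $k$-th smallest of the numbers $\sum_i(2j_i-1)\sqrt{\rho\omega_i/2}$, $j_i\ge1$, counted with multiplicity.

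### The general results

Let $\theta=(a,b,c)\in\mathcal P:=\mathbb R\times(-\infty,+\infty]^2$, and call $\theta$ *finite* if $b,c<\infty$. Let $\mathcal V$ consist of the $f\in H^2(0,\infty)$ with $f'(0)=0$ if $b=\infty$ and $f(0)=0$ if $c=\infty$. For $s\ge0$ and $f\in\mathcal V$ set
$$
q_s[f]=\int_0^\infty\!\big(f''^2+(2s+a)f'^2+(s^2+as)f^2\big)dt+2\sigma s f(0)f'(0)+bf'(0)^2+cf(0)^2,
$$
$$
\mu(s)=\inf_{\|f\|=1}q_s[f],\qquad \Lambda(\theta)=-\inf_{s\ge0}\mu(s).
$$
Here $\infty\cdot0=0$. Unlabelled norms are $L^2$ norms, and forms are extended to complex functions as Hermitian forms. Lemma 4 reduces the computation of $\Lambda$ to the positivity of an explicit $2\times2$ matrix.

**Theorem 1.** *Let $\tau\to\infty$ and $(\alpha/\tau^2,\beta/\tau,\gamma/\tau^3)\to\theta$ in $\mathcal P$.*

*(i) If $\Omega$ is Lipschitz and $\theta$ is finite, then $-\infty<\liminf\tau^{-4}\lambda_k\le\limsup\tau^{-4}\lambda_k\le-\Lambda(\theta)$.*

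*(ii) If $\Omega$ is $C^1$ and $\theta$ is finite, or if $\Omega$ is $C^3$ and $\theta$ is arbitrary, then $\tau^{-4}\lambda_k\to-\Lambda(\theta)$.*

For arbitrary $\theta$, some regularity beyond $C^1$ is necessary. Filonov constructed $C^1$ domains with $H^2\cap H_0^1=H_0^2$ (see [Co]). On them the eigenvalues with $\gamma=+\infty$ do not depend on $\beta$.

One always has $\Lambda\ge a_-^2/4$, where $a_-=\max(-a,0)$. For the next two theorems assume
$$
\Omega\text{ is }C^\infty,\quad \Lambda=\Lambda(\theta)>\tfrac14a_-^2,\quad
\alpha=a\tau^2+O(1),\quad\beta=b\tau+\beta_0,\quad\gamma=c\tau^3+O(1),\tag{2}
$$
with $\beta_0=O(1)$, and $\beta_0=0$ if $b=\infty$. We will see that the set $\mathcal Z$ of minimisers of $\mu$ is finite and nonempty. For $s\in\mathcal Z$ the form $q_s$ has a real normalised ground state $f_s$, unique up to sign. Put
$$
p=\sqrt{s^2+as+\Lambda},\qquad m=\sqrt{2s+a+2p},\qquad g_s=f_s'+mf_s,
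$$
$$
A_s=(\sigma-\tfrac12)f_s'(0)^2-\tfrac12g_s(0)^2,\qquad
B_s=\frac{m^2}{2p^2}g_s(0)^2-\frac mp g_s(0)f_s(0)-(1-\sigma)f_s(0)^2 .
$$

**Theorem 2.** *Under (2), $\lambda_k=-\Lambda\tau^4+K\tau^3+o(\tau^3)$, where*
$$
K=\min\big\{A_sH(y)+B_sL_y(\xi,\xi)+\beta_0f_s'(0)^2:\ s\in\mathcal Z,\ y\in\partial\Omega,\ \xi\in T_y\partial\Omega,\ |\xi|^2=s\big\}.
$$

**Theorem 3.** *Assume (2), $\mathcal Z=\{0\}$, and $\rho:=2\|f_0'\|^2+a+2\sigma f_0(0)f_0'(0)>0$. Then (1) holds with $V=A_0H+\beta_0f_0'(0)^2$.*

Theorem 2 applies to the three regimes of Theorem A(i) for every $\sigma$. Above the thresholds the minimising $s$ is positive. This corresponds to oscillation along the boundary and has no analogue for the Robin Laplacian. We do not determine the leading coefficient on domains with corners.

**Sources of ideas.** Blow-up and localisation follow the treatment of the Laplacian in [LZ, LP], and Theorem 3 is modelled on [PP]. Identity (8) below extends the completion of the square in the Hardy–Littlewood inequality on a half-line [HLP, §7.8]. In mechanics it is known that a free edge of a semi-infinite beam or plate can buckle before the interior does [He, DFN].

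## 2. Preliminaries and the half-line problem

Dilation gives
$$
\lambda_k(\Omega;\tau^2a,\tau b,\tau^3c)=\tau^4\lambda_k(\tau\Omega;a,b,c).
$$
We therefore work on $G=\tau\Omega$, $\tau\ge1$, and $Q$ now denotes the form on $G$ with the rescaled parameters.

Rescale the inequalities $\|u\|^2_{L^2(\partial\Omega)}\le C\|u\|\|u\|_{H^1}$ and $\|\nabla u\|^2\le C\|u\|\|u\|_{H^2}$. They give trace bounds on $G$ that are uniform in $\tau$, and also
$$
\|u\|_{H^2(G)}^2\le C\big(Q[u]+C\|u\|^2\big).\tag{3}
$$
Here $C$ depends only on $\Omega$, $\sigma$ and lower bounds for $a,b,c$. By the Fourier transform,
$$
Q[u]\ge-\tfrac14a_-^2\|u\|^2\qquad(u\in H_0^2(G)).\tag{4}
$$

Let $u$ be real and $w$ real and smooth. Assume that $\theta$ is finite or that $w$ vanishes near $\partial G$. With $Y=\nabla w\otimes\nabla u+\nabla u\otimes\nabla w+uD^2w$, the product rule gives
$$
Q[wu]-Q(u,w^2u)=\int_G\big(W(Y)-2u\,W(D^2u,\nabla w\otimes\nabla w)+a|\nabla w|^2u^2\big)+b\int_{\partial G}(\partial_\nu w)^2u^2.\tag{5}
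$$
The right side is quadratic in $(\nabla w,D^2w)$ and does not contain $w$ itself.

On the half-space $\mathbb R^d_+=\{(x',t):t>0\}$, a Fourier transform in $x'$ and one integration by parts give $Q[u]=\int q_{|\xi|^2}[\hat u(\xi,\cdot)]\,d\xi$. Hence $-\Lambda(\theta)$ is the infimum of the Rayleigh quotient on $\mathbb R^d_+$. It is approached by functions
$$
\psi(x',t)=\chi(x')e^{i\xi\cdot x'}f(t),\qquad \chi\in C_c^\infty(\mathbb R^{d-1}),\quad f\in\mathcal V\cap C_c^\infty([0,\infty)).\tag{6}
$$

Let $\|f\|_s^2=\|f''\|^2+(1+s)\|f'\|^2+(1+s)^2\|f\|^2$. As in (3),
$$
C^{-1}\|f\|_s^2-C\|f\|^2\le q_s[f]\le C\|f\|_s^2.\tag{7}
$$
Also $q_s[f]=q_0[f]+s\dot q[f]+s^2\|f\|^2$, where $\dot q[f]=2\|f'\|^2+a\|f\|^2+2\sigma f(0)f'(0)$. Thus $\mu$ is continuous and tends to $+\infty$ as $s\to\infty$. Taking $s=a_-/2$ and slowly varying $f\in C_c^\infty(0,\infty)$ shows that $\Lambda\ge a_-^2/4$.

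For $E>a_-^2/4$, the numbers $p=\sqrt{s^2+as+E}$ and $m=\sqrt{2s+a+2p}$ are real and positive. For $m$, note that $2s+a<0$ forces $a<0$, and then $4p^2=(2s+a)^2+4E-a^2>(2s+a)^2$. Define
$$
M(s,E)=\begin{pmatrix}mp+c&p+\sigma s\\p+\sigma s&m+b\end{pmatrix},
$$
regarded as a quadratic form on $U=\{(f(0),f'(0)):f\in\mathcal V\}$.

**Lemma 4.**

*(a) For $E>a_-^2/4$, we have $\mu(s)\ge-E$ if and only if $M(s,E)\ge0$. Hence*
$$
\Lambda=\inf\{E>a_-^2/4:\ M(s,E)\ge0\text{ for all }s\ge0\}.
$$

*(b) If $E>\Lambda(\theta)$, there is a finite $\theta'$, strictly smaller than $\theta$ in each coordinate, with $\Lambda(\theta')\le E$.*

*(c) Let $\Lambda>a_-^2/4$. Then $\mathcal Z$ is the set where $M(s,\Lambda)$ is degenerate, and it is finite and nonempty. For $s\in\mathcal Z$, $-\Lambda$ is a simple isolated eigenvalue of $q_s$. The function $f_s$ solves $f''+mf'+pf=0$ and decays exponentially. Moreover*
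$$
q_{s'}[f_s]+\Lambda=(s'-s)^2\ \text{ if } s>0,\qquad q_{s'}[f_0]+\Lambda=s'^2+\rho s'\ \text{ if }s=0.
$$

*Proof.* (a) Integrate the identity
$$
(f''+mf'+pf)^2=f''^2+(m^2-2p)f'^2+p^2f^2+(mf'^2+2pff'+mpf^2)'.
$$
This gives
$$
q_s[f]+E\|f\|^2=\|f''+mf'+pf\|^2+M(s,E)[(f(0),f'(0))].\tag{8}
$$
Since $m,p>0$, every solution of $f''+mf'+pf=0$ decays exponentially. Such a solution exists for any initial data, and (a) follows.

(b) Let finite $\theta_j$ increase strictly to $\theta$, and suppose $\Lambda(\theta_j)>E$ for all $j$. Choose $s_j$ with $\mu_{\theta_j}(s_j)<-E$. The $s_j$ are bounded because $\mu_{\theta_j}\ge\mu_{\theta_1}$. By (a), for large $j$ there are unit vectors $z_j$ with $M_{\theta_j}(s_j,E)[z_j]<0$.

Pass to a limit $(s,z)$. Any component of $z_j$ whose coefficient tends to $+\infty$ must tend to $0$. So $z\in U$ and $M_\theta(s,E)[z]\le0$. Then (8) gives $\mu(s)\le-E$, a contradiction.

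(c) We have $q_s\ge-a_-^2/4$ on $H_0^2(0,\infty)$, which has codimension at most two in $\mathcal V$. So the spectrum of $q_s$ below $-a_-^2/4$ is discrete. By (8), the eigenspace for $-\Lambda$ consists of the solutions of $f''+mf'+pf=0$ with data in $\ker M(s,\Lambda)$. The determinant of $M(s,\Lambda)$ is analytic near $[0,\infty)$ and nonzero for large $s$, so $\mathcal Z$ is finite. It is nonempty because $\mu$ attains its minimum.

Suppose the kernel were two-dimensional. Then $p+\sigma s=0$, so $s>0$, and also $m+b=0$. Since $\partial_sm=m/(2p)>0$, the entry $m+b$ would be negative for slightly smaller $s$. This contradicts (a).

Finally, $s'\mapsto q_{s'}[f_s]+\Lambda$ is a monic quadratic polynomial that is nonnegative on $[0,\infty)$ and vanishes at $s$. This gives the last formulas, with $\rho=\dot q[f_0]$. ∎

## 3. Proof of Theorem 1

The finiteness of the lower limit follows from (3).

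**Upper bound.** Fix $\varepsilon>0$ and a function $\psi$ as in (6) with Rayleigh quotient below $-\Lambda+\varepsilon$.

Suppose first that $\theta$ is finite and $\Omega$ is Lipschitz. Extend $\psi$ to a function in $C_c^\infty(\mathbb R^d)$. Write a piece of $\partial\Omega$ as the graph of a Lipschitz function $\varphi$. Choose $k$ distinct points of differentiability of $\varphi$ that are Lebesgue points of $\nabla\varphi$.

Centred at such a point, the functions $\tau\varphi(\cdot/\tau)$ converge locally uniformly to a linear function. Their gradients converge boundedly and locally in measure. Move $\psi$ rigidly to the limiting half-space and restrict it to $G$. By dominated convergence, each volume and boundary integral in the Rayleigh quotient converges to its half-space value. For large $\tau$ the $k$ resulting functions have disjoint supports. Hence $\limsup\lambda_k(G)\le-\Lambda+\varepsilon$.

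Now let $\Omega$ be $C^3$ and $\theta$ arbitrary. Near each of $k$ boundary points, let $y(x')$ parametrise $\partial\Omega$ as a graph over its tangent plane. Transplant $\psi$ by the map
$$
(x',t)\mapsto\tau y(x'/\tau)-t\,\nu(y(x'/\tau)).
$$
Up to translations, these maps converge in $C^2_{\rm loc}$ to an isometry. They also preserve each of the conditions $u=0$ and $\partial_\nu u=0$ on the boundary. The same bound follows.

**Lower bound for $C^1$ domains.** By Lemma 4(b) and monotonicity in the parameters, it suffices to prove $\liminf\lambda_1(\tau\Omega;\theta)\ge-\Lambda(\theta)$ for a fixed finite $\theta$. We work along a sequence that realises the lower limit.

Let $u$ be a normalised first eigenfunction. By the upper bound and (3), $\|u\|_{H^2}\le C$. Fix $R\ge1$ and a smooth partition $\sum\chi_j^2=1$ of $\mathbb R^d$. We take the $\chi_j$ supported in balls of radius $R$ with bounded overlap, and with $|\nabla\chi_j|+|D^2\chi_j|\le C/R$. By (5),
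$$
\sum_jQ[\chi_ju]\le\lambda_1+CR^{-2}.
$$
So some $v=\chi_ju/\|\chi_ju\|$ satisfies $Q[v]\le\lambda_1+CR^{-2}$, and $\|v\|_{H^2}\le C$ by (3). It remains to show that $\liminf Q[v]\ge-\Lambda$ along a subsequence, and then to let $R\to\infty$.

If the support of $v$ misses $\partial G$, use (4). Otherwise apply a rigid motion so that $v$ is supported in $B_{2R}(0)$ and, near this ball, $G=\{x_d>\varphi_\tau(x')\}$ with $\varphi_\tau(0)=0$ and $\|\nabla\varphi_\tau\|_\infty\to0$. This is possible because $\nu$ is uniformly continuous.

The map $\Phi(x',t)=(x',t+\varphi_\tau(x'))$ preserves volume. Put $v_\tau=v\circ\Phi$ and $Y_\tau=(\nabla v)\circ\Phi$. Both are bounded in $H^1(\mathbb R^d_+)$ and supported in a fixed ball. Moreover
$$
\nabla v_\tau-Y_\tau\to0,\qquad \nabla Y_\tau-(D^2v)\circ\Phi\to0\qquad\text{in }L^2 .
$$
Along a subsequence, $(v_\tau,Y_\tau)$ therefore converges weakly in $H^1$ to $(v_\infty,\nabla v_\infty)$, with $v_\infty\in H^2(\mathbb R^d_+)$. The convergence is strong in $L^2(\mathbb R^d_+)$ and in $L^2(\partial\mathbb R^d_+)$, and $(D^2v)\circ\Phi\rightharpoonup D^2v_\infty$. The normals and area elements converge uniformly. Hence $\|v_\infty\|=1$, and convexity of $W$ gives
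$$
\liminf Q[v]\ge Q_{\mathbb R^d_+}[v_\infty]\ge-\Lambda .\qquad∎
$$

## 4. The form near a smooth boundary

Assume (2). Put
$$
h=1/\tau,\qquad \Sigma=\partial G,\qquad F[u]=Q[u]+\Lambda\|u\|^2,\qquad \ell_k=\lambda_k(G)+\Lambda .
$$
By Theorem 1, $\ell_k\to0$.

Transfer $L$ and $H$ to $\Sigma$ by dilation, so that the shape operator of $\Sigma$ is $hL$. From now on $\nabla$, $\nabla^2$ and $S=-\Delta_\Sigma$ are intrinsic operators on $\Sigma$. We have $|\nabla L|\le Ch$ and $|\mathrm{Ric}|\le Ch^2$. Bochner's formula gives
$$
\|\nabla^2\phi\|^2=\|S\phi\|^2+O(h^2\|\nabla\phi\|^2).\tag{9}
$$

### Expansion of the form

Use the coordinates $(y,t)\mapsto y-t\nu(y)$ for $0<t<2\delta/h$, with $\delta$ small and fixed. The metric is $dt^2+|(I-htL)\,dy|^2$, and the volume density is $1-htH+O(h^2t^2)$. The connection of the slice at height $t$ differs from that of $\Sigma$ by $O(h^2t)$.

Let $J=(I-htL)^{-1}$. In an orthonormal frame, the Euclidean gradient of $v$ is $(v_t,J\nabla v)$. The normal, mixed and tangential blocks of the Euclidean Hessian are
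$$
v_{tt},\qquad J\nabla v_t+hLJ^2\nabla v,\qquad J(\nabla^2v)J-hLJv_t+O(h^2t|\nabla v|).
$$
Thus $D^2v=X^0+hX^1+O(h^2(1+t)^2|v|_2)$, with the symmetric matrices
$$
X^0=\begin{pmatrix}v_{tt}&\nabla v_t\\ *&\nabla^2v\end{pmatrix},\qquad
X^1=\begin{pmatrix}0&L\nabla(tv_t+v)\\ *&t(L\nabla^2v+\nabla^2v\,L)-Lv_t\end{pmatrix},
$$
and $|v|_2^2=v^2+v_t^2+|\nabla v|^2+|X^0|^2$. Including the volume density, the interior integrand of $F$ is $e_0+he_1+O(h^2(1+t)^2|v|_2^2)$, where
$$
\begin{aligned}
e_0&=W(X^0)+a(v_t^2+|\nabla v|^2)+\Lambda v^2,\\
e_1&=-tHe_0+2(1-\sigma)X^0:X^1+2\sigma\operatorname{tr}X^0\operatorname{tr}X^1+2at\,L(\nabla v,\nabla v).
\end{aligned}
$$

On the product $\mathcal C=\Sigma\times(0,\infty)$ write $v=\sum_j\phi_j\otimes v_j$, where $(\phi_j)$ is an orthonormal basis with $S\phi_j=s_j\phi_j$. Define
$$
F_0[v]=\sum_j\big(q_{s_j}[v_j]+\Lambda\|v_j\|^2\big),\qquad F_1[v]=\int_{\mathcal C}e_1+\beta_0\int_\Sigma v_t(\cdot,0)^2,
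$$
$$
\|v\|_{H^2}^2=\int_{\mathcal C}|v|_2^2,\qquad\|v\|_*^2=\int_{\mathcal C}(1+t)^2|v|_2^2 .
$$
Every term of $F_0$ is nonnegative, and $\|v\|_{H^2}^2\asymp\sum_j\|v_j\|_{s_j}^2$ by (9).

Let $v$ lie in the form domain and be supported in $\{t\le\delta/h\}$. The expansion above and (9) give
$$
F[v]=F_0[v]+hF_1[v]+O(h^2\|v\|_*^2),\qquad \|v\|^2_{L^2(G)}=\|v\|^2_{L^2(\mathcal C)}+O(h\|v\|_*^2).\tag{10}
$$
The coefficients of $e_1$ grow at most linearly in $t$, so for all $v,\tilde v$,
$$
|F_1(v,\tilde v)|\le C\|v\|_*\|\tilde v\|_{H^2}.\tag{11}
$$

Fix a smooth $\chi$ equal to $1$ on $[0,\delta/2]$ and to $0$ on $[\delta,\infty)$. Whenever $\phi\otimes f_s$ is used as a test function on $G$, we multiply it by $\chi(ht)$. This changes the quantities in (10) by $O(e^{-1/(Ch)}\|\phi\|_{H^2}^2)$.

**Lemma 5.** *Let $u$ lie in the span of the first $k$ eigenfunctions on $G$, with $\|u\|=1$, and let $v=\chi(ht)u$. Then*
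$$
\|v\|_*\le C,\qquad\|v\|^2_{L^2(\mathcal C)}=1+O(h),\qquad F[u]=F_0[v]+hF_1[v]+O(h^2).
$$

*Proof.* Choose a smooth nondecreasing function $w$ of $t=\operatorname{dist}(\cdot,\Sigma)$ with uniformly bounded first and second Euclidean derivatives. We take $w=0$ for $t\le\frac12$, $w=t$ for $1\le t\le\delta/(2h)$, and $w$ constant for $t\ge\delta/h$.

Let $u$ first be one of the first $k$ normalised eigenfunctions. Its eigenvalue is $-\Lambda+o(1)$, and $\|u\|_{H^2}\le C$. By (4) and (5),
$$
\big(-\tfrac14a_-^2-o(1)\big)\|wu\|^2\le Q[wu]\le(-\Lambda+o(1))\|wu\|^2+C.
$$
Since $\Lambda>a_-^2/4$, we get $\|wu\|\le C$, and then $\|wu\|_{H^2}\le C$ by (3). These bounds extend to the span by the triangle inequality.

They imply $\|v\|_*\le C$. They also show that the squared $H^2$ norm of $u$ on $\{t\ge\delta/(2h)\}$ is $O(h^2)$. Now apply (10). ∎

### The first-order term

**Lemma 6.** *Let $s\in\mathcal Z$ and $|\xi|^2=s$. Substitute $v\to f_s(t)$ and $\nabla\to i\xi$ in the Hermitian form $e_1$. Then $\int_0^\infty e_1\,dt=A_sH+B_sL(\xi,\xi)$.*

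*Proof.* Write $f=f_s$ and $g=g_s$. The substitution gives
$$
\begin{aligned}
e_0&=f''^2+(m^2-2p)f'^2+p^2f^2-\sigma s(f^2)'',\\
X^0:X^1&=L(\xi,\xi)\,(2tf'^2+2tsf^2+3ff'),\\
\operatorname{tr}X^0\operatorname{tr}X^1&=-(f''-sf)\big(2tL(\xi,\xi)f+Hf'\big).
\end{aligned}
$$
Using $f''=-mf'-pf$ and $g'=-pf$, direct differentiation shows that
$$
f''^2+(m^2-2p)f'^2+p^2f^2=\tfrac12(f'^2+g^2)'',
$$
$$
4f'^2+2(m^2-2p)f^2=\Big(\frac{m^2g^2}{2p^2}-\frac{mgf}p+2f^2\Big)''.
$$
For exponentially decaying $\varphi$ we have $\int_0^\infty t\varphi''=\varphi(0)$. So the coefficient of $H$ is
$$
-\tfrac12\big(f'(0)^2+g(0)^2\big)+\sigma sf(0)^2+\sigma\big(f'(0)^2-sf(0)^2\big)=A_s .
$$
The coefficient of $L(\xi,\xi)$ is
$$
\int_0^\infty t\big(4f'^2+2(m^2-2p)f^2-2\sigma(f^2)''\big)dt-3(1-\sigma)f(0)^2=B_s.\qquad∎
$$

Let $\eta\in(0,1)$ be so small that the intervals $[s-\eta,s+\eta]$, $s\in\mathcal Z$, are disjoint. Let $\Pi_s$ be the corresponding spectral projections of $S$. Constants $C$ are independent of $\eta$ unless written $C_\eta$.

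**Lemma 7.** *If $v^0=\sum_{s\in\mathcal Z}\phi^s\otimes f_s$ with real $\phi^s\in\operatorname{Ran}\Pi_s$, then $F_1[v^0]\ge(K-C\eta-Ch)\|v^0\|^2$.*

*Proof.* Let $\phi\in\operatorname{Ran}\Pi_s$ and $\psi\in\operatorname{Ran}\Pi_{s'}$. Write $\simeq$ for equality up to $O((\eta+h)\|\phi\|\|\psi\|)$. By (9), $\|\phi\|_{H^2}\le C\|\phi\|$ and $\|(S-s)\phi\|_{H^2}\le C\eta\|\phi\|$, and likewise for $\psi$.

Let $\omega$ be a function and $T$ a symmetric tensor field, both $O(1)$ with Lipschitz constant $O(h)$. Integrate by parts once, using $\operatorname{div}\nabla^2\phi=-\nabla S\phi+\mathrm{Ric}\,\nabla\phi$ in the last line:
$$
\begin{gathered}
\int\omega\nabla\phi\cdot\nabla\psi\simeq s\int\omega\phi\psi,\qquad
\int(T:\nabla^2\phi)\psi\simeq-\int T(\nabla\phi,\nabla\psi),\\
\int\operatorname{tr}(T\,\nabla^2\phi\,\nabla^2\psi)\simeq s\int T(\nabla\phi,\nabla\psi).
\end{gathered}\tag{12}
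$$
In $F_1(\phi\otimes f_s,\psi\otimes f_{s'})$, integrate in $t$ and replace $S\phi,S\psi$ by $s\phi,s'\psi$. What remains is a linear combination, with bounded coefficients, of the integrals in (12) and their versions with $\phi,\psi$ interchanged. Here $\omega\in\{1,H\}$ and $T\in\{HI,L\}$.

Suppose $s\ne s'$. By symmetry, the first and third relations also hold with $s'$ in place of $s$. Subtracting gives $\int\omega\phi\psi\simeq0$ and $\int T(\nabla\phi,\nabla\psi)\simeq0$. So all cross terms are $\simeq0$.

Suppose $s=s'$ and $\psi=\phi$. Then (12) are exactly the rules obeyed by the substitution $\nabla\to i\xi$, with $\int H\phi^2$ in place of $H$ and $\int L(\nabla\phi,\nabla\phi)$ in place of $L(\xi,\xi)$. The computation of Lemma 6 therefore gives
$$
F_1[\phi\otimes f_s]\simeq\int\big(A_sH+\beta_0f_s'(0)^2\big)\phi^2+B_s\int L(\nabla\phi,\nabla\phi).
$$
Let $\omega(y)$ be the least eigenvalue of $B_sL_y$, which has Lipschitz constant $O(h)$. The last term is at least $\int\omega|\nabla\phi|^2\simeq s\int\omega\phi^2$. Finally, $A_sH+\beta_0f_s'(0)^2+s\omega\ge K$ pointwise. ∎

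## 5. Proofs of Theorems 2 and 3

### Proof of Theorem 2

We must show that $\ell_k=hK+o(h)$.

**Upper bound.** Let $(s,y,\xi)$ attain $K$. In graph coordinates $z$ over $T_y\Sigma$, the metric is $\delta_{ij}+O(h^2|z|^2)$, with first derivatives $O(h^2|z|)$. Take
$$
\phi(z)=\psi(h^{2/3}z)e^{i\xi\cdot z},
$$
with $\psi$ in a fixed $k$-dimensional subspace of $C_c^\infty(\mathbb R^{d-1})$. Then
$$
\|\nabla\phi-i\xi\phi\|+\|\nabla^2\phi+\xi\otimes\xi\,\phi\|+\|(S-s)\phi\|\le Ch^{2/3}\|\phi\|,
$$
and $L=L_y+O(h^{1/3})$ on the support of $\phi$.

By Lemma 4(c), $F_0[\phi\otimes f_s]$ equals $\|(S-s)\phi\|^2$ if $s>0$. It equals $\|S\phi\|^2+\rho\|\nabla\phi\|^2$ if $s=0$, in which case $\xi=0$. In both cases it is $O(h^{4/3})\|\phi\|^2$. By Lemma 6, $F_1[\phi\otimes f_s]=(K+O(h^{1/3}))\|\phi\|^2$. Now (10) and the min–max principle give $\ell_k\le hK+Ch^{4/3}$.

**Lower bound.** For real $u$ and $v$ as in Lemma 5, decompose orthogonally in $L^2(\mathcal C)$:
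$$
v=v^0+r,\qquad v^0=\sum_{s\in\mathcal Z}\phi^s\otimes f_s,\qquad\phi^s=\Pi_s\int_0^\infty v(\cdot,t)f_s(t)\,dt .
$$
Then $\|v^0\|_*\le C$. Since $F_1[v]-F_1[v^0]=F_1(v+v^0,r)$, estimate (11) gives
$$
|F_1[v]-F_1[v^0]|\le C\|r\|_{H^2}.\tag{13}
$$

We estimate $r$ mode by mode. If $\operatorname{dist}(s_j,\mathcal Z)>\eta$, then $r_j=v_j$ and $\mu(s_j)+\Lambda\ge C_\eta^{-1}$. By (7),
$$
\|r_j\|_{s_j}^2\le C_\eta\big(q_{s_j}[v_j]+\Lambda\|v_j\|^2\big).\tag{14}
$$
If $|s_j-s|\le\eta$ with $s\in\mathcal Z$, then $r_j$ is the component of $v_j$ orthogonal to $f_s$. The spectral gap in Lemma 4(c), together with (7), gives
$$
C^{-1}\|r_j\|_{H^2}^2\le q_s[v_j]+\Lambda\|v_j\|^2\le q_{s_j}[v_j]+\Lambda\|v_j\|^2+C\eta\|v_j\|_{H^2}^2 .
$$
Summing over $j$, we obtain $\|r\|_{H^2}^2\le C\eta+C_\eta F_0[v]$.

Now let $u$ be a first eigenfunction. The upper bound, Lemma 5 and (11) give $0\le F_0[v]\le Ch$. Hence $\|r\|_{H^2}^2\le C\eta+C_\eta h$, and $\|v^0\|^2=1-\|r\|^2+O(h)$. Lemma 5, (13) and Lemma 7 yield
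$$
\ell_k/h\ge\ell_1/h\ge F_1[v]-Ch\ge K-C\sqrt\eta-C_\eta\sqrt h .
$$
Let $h\to0$ and then $\eta\to0$. ∎

### Proof of Theorem 3

Let $T=\rho S+hV$ on $L^2(\Sigma)$. After rescaling, (1) says that $\ell_k=\lambda_k(T)+O(h^2)$. By Theorem 2, $\ell_k=O(h)$. The first $k$ eigenvalues of $T$ are also $O(h)$, since those of $S$ are $O(h^2)$.

For $v=\phi\otimes f_0$, the density $e_1$ contains no term linear in $\nabla\phi$. Lemma 6 with $\xi=0$ therefore gives
$$
F_1[\phi\otimes f_0]=\int V\phi^2+O\big(\|\nabla\phi\|^2+\|\nabla^2\phi\|\|\phi\|+\|\nabla^2\phi\|^2\big).
$$
If $\|S\phi\|\le\|\phi\|$, then (9) and $\|\nabla\phi\|^2\le\|S\phi\|\|\phi\|$ turn this into
$$
hF_1[\phi\otimes f_0]=h\int V\phi^2+O\big(\|S\phi\|^2+h^2\|\phi\|^2\big).\tag{15}
$$

**Upper bound.** On the span of the first $k$ eigenfunctions of $T$ we have $\|T\phi\|\le Ch\|\phi\|$, and hence $\|S\phi\|\le Ch\|\phi\|$. By Lemma 4(c), $F_0[\phi\otimes f_0]=\rho\|\nabla\phi\|^2+\|S\phi\|^2$. So (10) and (15) give $\ell_k\le\lambda_k(T)+Ch^2$.

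**Lower bound.** Let $u$ be any real normalised function in the span of the first $k$ eigenfunctions on $G$. Decompose $v=\phi\otimes f_0+r$ as above.

For $s_j\le\eta$ write $v_j=z_jf_0+r_j$. Use $q_s=q_0+s\dot q+s^2\|\cdot\|^2$, the spectral gap of $q_0$, and $\dot q[f_0]=\rho$. For small $\eta$,
$$
\begin{aligned}
q_{s_j}[v_j]+\Lambda\|v_j\|^2&\ge C^{-1}\|r_j\|_{H^2}^2+\rho s_jz_j^2-Cs_j\big(|z_j|\,\|r_j\|_{H^2}+\|r_j\|_{H^2}^2\big)\\
&\ge(2C)^{-1}\|r_j\|_{H^2}^2+(\rho s_j-C's_j^2)z_j^2 .
\end{aligned}
$$
For the other modes use (14). Combine these bounds with Lemma 5, (13) and (15), and absorb $Ch\|r\|_{H^2}$ by Young's inequality. This gives
$$
\ell_k\ge F[u]\ge\langle\tilde T\phi,\phi\rangle+C_\eta^{-1}\|r\|_{H^2}^2-C_\eta h^2,\qquad
\tilde T=\Pi_0(\rho S-C_1S^2+hV)\Pi_0 .\tag{16}
$$
Here $\tilde T$ acts on $\operatorname{Ran}\Pi_0$, and $C_1$ is independent of $\eta$.

Fix $\eta$ with $C_1\eta\le\rho/2$. Then $\tilde T\ge-Ch$, so (16) gives $\|r\|^2=O(h)$ and $\|\phi\|^2=1+O(h)$. In particular the linear map $u\mapsto\phi$ is injective. Since $\ell_k=O(h)$, min–max gives $\lambda_k(\tilde T)\le\ell_k+Ch^2$.

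Thus the first $k$ eigenvalues of $\tilde T$ are $O(h)$. On the span of the corresponding eigenfunctions,
$$
\tfrac\rho2\|S\phi\|\le\|(\rho S-C_1S^2)\phi\|\le Ch\|\phi\| .
$$
Using this span as a test space for $T$ gives $\lambda_k(T)\le\lambda_k(\tilde T)+Ch^2\le\ell_k+C'h^2$. ∎

## 6. Proof of Theorem A

### Part (i)

By Theorem 1 it suffices to compute $\Lambda$ at $(-1,0,0)$, $(0,-1,0)$ and $(0,0,-1)$. Uniformity follows because Theorem 1 allows any convergent family of rescaled parameters.

In all three cases one diagonal entry of $M$ is positive, so $M\ge0$ if and only if $\det M\ge0$. With $x=s/p$,
$$
m^2p-(p+\sigma s)^2=p^2n(x)+ap .
$$

If $a=0$, then $x$ runs through $[0,1)$, with $p^2=E/(1-x^2)$ and $m^2=2p(1+x)$. For $\theta=(0,-1,0)$ the condition is $pn\ge m$, that is,
$$
E\ge4(1+x)^3(1-x)/n^4.
$$
For $\theta=(0,0,-1)$ it is $p^2n\ge m$, that is,
$$
E^3\ge4(1+x)^5(1-x)^3/n^4.
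$$
This gives $C_\beta$ and $C_\gamma$.

For $\theta=(-1,0,0)$ the condition is $pn(x)\ge1$, and $s=0$ forces $E\ge1$. As $s$ runs through $[0,E]$, $x$ increases from $0$ to $1$, and $E=p^2(1-x^2)+px$. The right side is increasing in $p$. So on this range the condition is
$$
E\ge(1-x^2)/n^2+x/n .
$$
At $x=1$ it reads $En(1)\ge1$.

The range $s>E$ imposes nothing further. There $E<p<s$, and
$$
p-E=\frac{(s-E)(s+E-1)}{p+E}\ge(s-E)\Big(1-\frac1{2E}\Big).
$$
If $En(1)\ge1$, it follows that
$$
pn(x)=(1-\sigma^2)p+2(1-\sigma)s-\sigma^2\frac{s-E}p\ge En(1)+(s-E)\Big(n(1)-\frac{1+\sigma^2}{2E}\Big)>1 .
$$
Hence $\Lambda=C_\alpha$. In all three cases $\Lambda>a_-^2/4$, and $\mathcal Z$ corresponds to the set of maximising $x$.

### Part (ii)

The three maximised functions take the values $1$, $4$ and $2^{2/3}$ at $x=0$. The maximum is attained at $0$ exactly when $n\ge n_\bullet$ on $[0,1]$, where
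$$
n_\alpha=\tfrac12\big(x+\sqrt{4-3x^2}\big),\qquad n_\beta^4=(1+x)^3(1-x),\qquad n_\gamma^4=(1+x)^5(1-x)^3 .
$$
For $x\in(0,1]$, $n(x)$ is continuous and strictly decreasing in $\sigma\in(-1,1)$. So each condition holds exactly for $\sigma$ up to a threshold $\sigma_\bullet$, and $\mathcal Z=\{0\}$ for $\sigma<\sigma_\bullet$. We now locate the thresholds.

* For $\sigma=0.7$,
$$n^2-xn-1+x^2=x(0.2-0.22x-0.098x^2+0.2401x^3)\ge x(0.2-0.32x+0.24x^3).$$
The last bracket is smallest at $x=2/3$, where it is positive. So $\sigma_\alpha\ge0.7$.
* Put $r=\sqrt{1-x^2}$. Then $n_\alpha$ is the positive root of $y^2-xy=r^2$, and $n_\beta^2=(1+x)r$. Since $(1+x-r)^2=2(1+x)(1-r)$, squaring reduces $n_\beta^2-r^2\le xn_\beta$ to $2r\le1+r$. So $n_\beta\le n_\alpha$ and $\sigma_\alpha\le\sigma_\beta$.
* For $\sigma=3/4$ and $x=1/2$ we have $n^4=(71/64)^4<27/16=n_\beta^4$. So $\sigma_\beta<3/4$.
* On $(0,1)$ the derivative of $n_\gamma/n$ has the sign of
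$$(1-4x)n-2(1-x^2)n'=(4\sigma-3)-2(1-\sigma)(1+2\sigma)x-(2-\sigma)^2x^2.\tag{17}$$
This is negative for $\sigma=3/4$, and positive near $0$ for $\sigma>3/4$. So $\sigma_\gamma=3/4$.

### Part (iii)

For $\theta=(0,-1,\infty)$ and $\theta=(0,\infty,-1)$, the form $M$ is the scalar $m-1$ and $mp-1$ respectively. Both increase strictly in $s$ and $E$. So $\mathcal Z=\{0\}$, with $\Lambda=1/4$ and $\Lambda=2^{-2/3}$.

Thus $\mathcal Z=\{0\}$ in all five rows. For $f=f_0$ and $g=g_0$, the differential equation gives $(g^2+pf^2)'=-2mpf^2$ and $(f'^2+pf^2)'=-2mf'^2$. Hence
$$
1=\|f\|^2=\frac{g(0)^2+pf(0)^2}{2mp},\qquad\|f'\|^2=\frac{f'(0)^2+pf(0)^2}{2m}.
$$
Together with $(f(0),f'(0))\in\ker M(0,\Lambda)$, this gives the following values.

| $\theta$ | $p$ | $m$ | $f(0)$ | $f'(0)$ | $g(0)$ | $\int f'^2$ |
|---|---|---|---|---|---|---|
| $(-1,0,0)$ | $1$ | $1$ | $\sqrt2$ | $-\sqrt2$ | $0$ | $2$ |
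| $(0,-1,0)$ | $2$ | $2$ | $2$ | $-4$ | $0$ | $6$ |
| $(0,0,-1)$ | $2^{1/3}$ | $2^{2/3}$ | $2^{4/3}/\sqrt3$ | $-2/\sqrt3$ | $2/\sqrt3$ | $2^{1/3}$ |
| $(0,-1,\infty)$ | $1/2$ | $1$ | $0$ | $1$ | $1$ | $1/2$ |
| $(0,\infty,-1)$ | $2^{-1/3}$ | $2^{1/3}$ | $2^{2/3}/\sqrt3$ | $0$ | $2/\sqrt3$ | $2^{-1/3}/3$ |

Substitution gives the stated $\rho$ and $V$. In each case $\rho>0$, so Theorem 3 applies. ∎

## 7. The ball is not a maximiser

Section 6 of [BK] asks for a biharmonic version of the Freitas–Krejčiřík counterexample [FK] to Bareket's conjecture. Theorem 2 provides one, by the same comparison with shells.

**Corollary 8.** *Let $\Omega_1$ be a ball and $\Omega_2$ a spherical shell of the same volume. Fix the other two parameters in $\mathbb R$. Then $\lambda_k(\Omega_2)>\lambda_k(\Omega_1)$ for all sufficiently negative $\gamma$, whatever the value of $\sigma$. If $\sigma<1/2$, the same holds for all sufficiently negative $\beta$.*

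*Proof.* We claim that $\mathcal Z=\{s\}$ is a single point and that $\kappa:=(d-1)A_s+sB_s<0$. In the $\beta$ regime, and in the $\gamma$ regime with $\sigma\le3/4$, Section 6 gives $\mathcal Z=\{0\}$ and $A_0<0$.

In the $\gamma$ regime with $\sigma>3/4$, the maximiser $x$ is the unique positive root of (17). Hence $(2-\sigma)^2x^2<4\sigma-3<1$. Put $z=1+(2-\sigma)x\in(1,2)$. The second row of $M$ gives
$$
mf_s'(0)=-p(1+\sigma x)f_s(0),\qquad mg_s(0)=pzf_s(0).
$$
So $|f_s'(0)|<|g_s(0)|$, which gives $A_s<0$. Also $B_s=(\frac12z^2-z-1+\sigma)f_s(0)^2<0$. This proves the claim.

For a ball or shell with outer radius $R$, it follows that $K=\kappa/R+\beta_0f_s'(0)^2$. The shell has the larger outer radius, and hence the larger $K$. Theorem 2 concludes the proof. ∎

## References

[ABF] P. R. S. Antunes, D. Buoso, P. Freitas, *On the behavior of clamped plates under large compression*, SIAM J. Appl. Math. 79 (2019), 1872–1891.

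[BK] D. Buoso, J. B. Kennedy, *The Bilaplacian with Robin boundary conditions*, SIAM J. Math. Anal. 54 (2022); arXiv:2105.11249.

[CL] L. M. Chasman, J. J. Langford, *A sharp isoperimetric inequality for the second eigenvalue of the Robin plate*, J. Spectr. Theory 12 (2022).

[Co] M. Costabel, *On the limit Sobolev regularity for Dirichlet and Neumann problems on Lipschitz domains*, arXiv:1711.07179.

[DFN] M. Destrade, Y. Fu, A. Nobili, *Edge wrinkling in elastically supported pre-stressed incompressible isotropic plates*, Proc. R. Soc. A 472 (2016), 20160410.

[DK] D. Daners, J. B. Kennedy, *On the asymptotic behaviour of the eigenvalues of a Robin problem*, Differential Integral Equations 23 (2010); arXiv:0912.0318.

[FK] P. Freitas, D. Krejčiřík, *The first Robin eigenvalue with negative boundary parameter*, Adv. Math. 280 (2015); arXiv:1403.6666.

[He] M. Hetényi, *Beams on Elastic Foundation*, University of Michigan Press, 1946.

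[HLP] G. H. Hardy, J. E. Littlewood, G. Pólya, *Inequalities*, 2nd ed., Cambridge University Press, 1952.

[KLV] B. Kawohl, H. A. Levine, W. Velte, *Buckling eigenvalues for a clamped plate embedded in an elastic medium and related questions*, SIAM J. Math. Anal. 24 (1993).

[Lo] V. Lotoreichik, *An isoperimetric inequality for the perturbed Robin bi-Laplacian in a planar exterior domain*, arXiv:2206.11537.

[LP] M. Levitin, L. Parnovski, *On the principal eigenvalue of a Robin problem with a large parameter*, Math. Nachr. 281 (2008).

[LZ] Y. Lou, M. Zhu, *A singularly perturbed linear eigenvalue problem in $C^1$ domains*, Pacific J. Math. 214 (2004).

[PP] K. Pankrashkin, N. Popoff, *An effective Hamiltonian for the eigenvalue asymptotics of the Robin Laplacian with a large parameter*, J. Math. Pures Appl. 106 (2016); arXiv:1502.00877.
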